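\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\head}[1]{\par\vskip 2mm\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\vskip 2mm}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\begin{center}
\LARGE The inverse Galois problem over twisted rational function fields implies the regular inverse Galois problem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
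\vskip 4mm
\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract.---} We prove that the inverse Galois problem has a positive answer over all skew fields $H(t,\sigma)$ of characteristic $0$ with $\sigma$ of finite order if and only if every finite group is the group of a Galois extension of $\Q(s)$ whose local degrees at $0$ and $\infty$ are coprime. For the skew fields $H(t)$ with central indeterminate, the exact condition is that the extension have a divisor of degree $1$. Each of these noncommutative problems therefore implies the regular inverse Galois problem over $\Q$. In characteristic $p$, the second one is equivalent to the regular problem over $\mathbb{F}_p$.\\
{\bf R\'esum\'e.---} Nous traduisons en termes de rev\^etements de la droite, par une condition n\'ecessaire et suffisante, le probl\`eme inverse de Galois sur l'ensemble des corps $H(t,\sigma)$ de caract\'eristique nulle avec $\sigma$ d'ordre fini, puis sur l'ensemble des corps $H(t)$. Chacun de ces probl\`emes entra\^{\i}ne le probl\`eme inverse de Galois r\'egulier sur $\Q$.}
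\end{minipage}
\end{center}

\section{Introduction}

The inverse Galois problem over a skew field\footnote{A skew field may be commutative, and a {\it field} always is. An extension $E/H$ is {\it Galois} if $H$ is the fixed ring of $\mathrm{Aut}(E/H)$. See \cite[Chapters 2 and 3]{Coh95}.} $H$, written $\mathbf{IGP}_H$, asks whether {\it every finite group is the group of a Galois extension of $H$.} When $H=k(s)$ for a field $k$, it has two well-known geometric refinements. The regular problem $\mathbf{RIGP}_k$ asks for extensions $L/k(s)$ that are regular over $k$, and the serial problem $\mathbf{SIGP}_k$ asks for extensions that embed in $k((s))$. Both are solved when $k$ contains an ample field \cite{Pop96}. Both are open over $\Q$, over $\Q^{\mathrm{ab}}$ and over finite fields.

The serial problem has been the main source of realizations over twisted rational function fields. Deschamps and Legrand \cite{DL20} deduce $\mathrm{IGP}_{H(t)}$ from it when $H$ has finite dimension over its center. Behajaina \cite{Beh21} proves
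$$\mathrm{SIGP}_k\Longrightarrow \mathrm{IGP}_{H(t,\sigma)}$$
for every skew field $H$ whose center contains $k$ and every $k$-automorphism $\sigma$ of finite order, and Deschamps \cite{Des21} extends the method to the skew fields $H(t,\sigma,\delta)$ in which a power of $t$ is central. Related results are in \cite{ALP20,BDL20,Ass25}. One would like to drop the hypothesis on $k$ from these theorems. Their conclusion looks much weaker than their hypothesis, since it allows constant extensions as well as extensions that do not come from the center. For a commutative $H$, for instance, it is only the ordinary inverse Galois problem over the Hilbertian field $H(t)$.

In this article we prove converses, and find the exact commutative content of these problems. Two intermediate conditions appear.

\head{$\mathbf{CIGP}_k$ (Coprime Inverse Galois Problem over $k$):} {\it Is every finite group the group of a Galois extension $L/k(s)$ whose local degrees\footnote{that is, the orders of the decomposition groups} at $0$ and at $\infty$ are coprime?}

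\head{$\mathbf{ZIGP}_k$ (Inverse Galois Problem with a Zero-cycle over $k$):} {\it Is every finite group the group of a Galois extension $L/k(s)$ such that $L$ has a divisor of degree $1$ over $k$?}
\vskip 2mm
\noindent
The degree of the constant field of $L$ divides the degree of every divisor, so
$$\mathrm{SIGP}_k\Longrightarrow \mathrm{CIGP}_k\Longrightarrow \mathrm{ZIGP}_k\Longrightarrow \mathrm{RIGP}_k.$$
By a skew field {\it over $k$} we mean one whose center contains $k$. Our main result is

\head{Theorem A.---} {\it Let $k$ be a countable field of characteristic $0$. The following are equivalent:

{\rm (i)} $\mathrm{IGP}_{H(t,\sigma)}$ holds for every skew field $H$ over $k$ and every $k$-automorphism $\sigma$ of $H$ of finite order;

{\rm (ii)} $\mathrm{CIGP}_k$ holds.

\noindent The implication {\rm (ii)} $\Rightarrow$ {\rm (i)} is valid for every field $k$.}
\vskip 2mm
\noindent
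With a central indeterminate, the points $0$ and $\infty$ lose their special role.

\head{Theorem B.---} {\it Let $k$ be a finite field or a countable field of characteristic $0$. The following are equivalent:

{\rm (i)} $\mathrm{IGP}_{H(t)}$ holds for every skew field $H$ over $k$;

{\rm (ii)} $\mathrm{ZIGP}_k$ holds.

\noindent The implication {\rm (ii)} $\Rightarrow$ {\rm (i)} is valid for every field $k$. If $k$ is finite, both conditions are equivalent to $\mathrm{RIGP}_k$.}
\vskip 2mm
\noindent
In particular, {\it a positive answer to the inverse Galois problem over all the skew fields $H(t)$ of characteristic $0$ would solve the regular inverse Galois problem over $\Q$.} Finally, once derivations are allowed and roots of unity are present, the serial condition itself is necessary.

\head{Theorem C.---} {\it Let $k$ be a countable field containing $\Q^{\mathrm{ab}}$. The following are equivalent:

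{\rm (i)} $\mathrm{IGP}_{H(t,\sigma,\delta)}$ holds for every skew field $H$ over $k$, every $k$-automorphism $\sigma$ and every $k$-linear $\sigma$-derivation $\delta$ such that $t^n$ is central for some $n\geq 1$;

{\rm (ii)} $\mathrm{SIGP}_k$ holds.}
\vskip 2mm
Each converse is proved with a test skew field $H$, locally of finite dimension over its center. Its center is a union of unirational fields, so that covers can be specialized to $k$. It is large enough to acquire zero divisors over the function field of every unwanted cover. On the other hand, a fixed prime $\ell$ does not divide the dimension of any of its finite-dimensional subalgebras, and this forces Galois extensions with suitable groups to come from the center.

This last step is an infinite-dimensional analogue of \cite[Corollaire 2]{DL20}. The construction of $H$ uses a simultaneous embedding theorem in the spirit of Rowen and Saltman \cite{RS13}, in which we control both the center and the degree. Its proof follows Merkurjev's principle \cite{Mer96} that the index of a generic algebra is read from dimensions of representations.

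\head{Remark.---} We do not decide any of these problems over $\Q$. The converses concern all finite groups at once: to realize $G$ over $k(s)$, we apply (i) to a larger group.

\section{Proofs of the theorems}

We write $\deg$ and $\ind$ for the degree and the index of a simple algebra over its center, and $v_p$ for the $p$-adic valuation. Curves are smooth, projective and geometrically connected. An extension $F'/F$ is {\it unirational} if it embeds in some $F(x_1,\dots,x_r)$. In that case, $B\otimes_FF'$ is a skew field for every skew field $B$ of finite dimension over $F$.

\subsection{Theorem A}

We use two facts from \cite{Beh21}. If $\Delta$ is a skew field over $C$, if $L/C$ is a Galois extension of fields with finite group $G$, and if $\Delta\otimes_CL$ is a skew field, then it is Galois over $\Delta$ with group $G$ (Lemme 2.1.1). If $\sigma$ has order $n$, if $k$ is the fixed field of $\sigma$ in the center of $H$ and if $s=t^n$, then $H(t,\sigma)\otimes_{k(s)}L$ is a skew field for every finite extension $L\subset k((s))$ of $k(s)$ (Proposition 2.1.2).

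\head{Proof of (ii) $\Rightarrow$ (i):} Let $L/k(s)$ be Galois with group $G$ and with decomposition groups $G_0,G_\infty$ of coprime orders. As $L/k$ is regular, we may enlarge $k$ to the fixed field of $\sigma$ in the center of $H$. Put $\Delta=H(t,\sigma)=H(t^{-1},\sigma^{-1})$ and $s=t^n$, where $n$ is the order of $\sigma$. The fields $L^{G_0}$ and $L^{G_\infty}$ embed in $k((s))$ and $k((s^{-1}))$ respectively, so $\Delta\otimes_{k(s)}L^{G_0}$ and $\Delta\otimes_{k(s)}L^{G_\infty}$ are skew fields. A left ideal of $\Delta\otimes_{k(s)}L$ is a vector space over each of them. Its dimension over $\Delta$ is thus divisible by $[G:G_0]$ and $[G:G_\infty]$, hence by $|G|$. So $\Delta\otimes_{k(s)}L$ is a skew field.\fin

In the rest of \S2.1, all fields have characteristic $0$. Let $\ell$ be a prime. Call a finite group $\Gamma$ {\it $\ell$-odd} if $v_\ell(|N|)$ is odd for every normal subgroup $N\neq1$.

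\head{Lemma 2.1.1.---} {\it Let $\Delta$ be a countable skew field with center $C$, in which every finite subset generates a $C$-algebra of finite dimension prime to $\ell$. Let $E/\Delta$ be Galois with $\ell$-odd group $\Gamma$. Then the center $Z$ of $E$ is Galois over $C$ with group $\Gamma$, and $E\simeq\Delta\otimes_CZ$.}

\head{Proof:} Let $C'$ be the centralizer of $\Delta$ in $E$. The group $C'^*/Z^*$ embeds in $\Gamma$. For $c\in C'\setminus Z$, the elements $c+z$ $(z\in\Q)$ would have distinct classes in it. Hence $C'=Z$. Thus $C\subset Z$, the extension is outer, and $[E:\Delta]=|\Gamma|$ \cite[\S3.3]{Coh95}. As $E$ embeds in a matrix ring over $\Delta$, it is the union of an increasing sequence $R_1\subset R_2\subset\cdots$ of finite-dimensional $\Gamma$-stable $C$-subalgebras. We may assume that $R_1$ contains a basis of $E$ over $\Delta$. Then $[R_m:R_m^\Gamma]\geq|\Gamma|$, and Artin's lemma gives equality. Since $R_m^\Gamma\subset\Delta$, we get $v_\ell(\dim_CR_m)=v_\ell(|\Gamma|)$.

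Let $L_m$ be the center of $R_m$, let $Z_m=L_m^\Gamma\subset\Delta$, and let $N_m$ be the kernel of the action of $\Gamma$ on $L_m$. From
$$\dim_CR_m=(\deg R_m)^2\,[\Gamma:N_m]\,[Z_m:C]$$
we see that $v_\ell(|N_m|)$ is even. So $N_m=1$ and $\Gal(L_m/Z_m)=\Gamma$.

The fields $L_1$ and $L_m$ commute. The group $U=\Gal(L_1L_m/Z_1Z_m)$ is a subgroup of $\Gamma\times\Gamma$ containing the diagonal. The index of the diagonal is $[(L_1L_m)^\Gamma:Z_1Z_m]$, which is prime to $\ell$. It is also the order of the normal subgroup $\{g\in\Gamma\mid(1,g)\in U\}$, which is therefore trivial. So $U$ is the diagonal, and $L_m\subset L_1Z_m$.

Let $M$ be the Galois closure of $L_1/C$ in an algebraic closure of the compositum of all the $L_m$. As $M/C$ has finitely many subextensions, $L_m\cap M$ equals the same field $M_0$ for infinitely many $m$. Then $M_0\subset Z$. For such an $m$ we have $Z_m\cap M\subset\Delta\cap Z=C$, so $\Gal(MZ_m/Z_m)=\Gal(M/C)$. The intermediate field $L_m$ of $MZ_m/Z_m$ is therefore $M_0Z_m$, and $[M_0:C]=|\Gamma|$. Since $Z^\Gamma=C$, it follows that $Z=M_0$ is Galois over $C$ with group $\Gamma$. The algebra $\Delta\otimes_CZ$ is simple, so it embeds in $E$, and the dimensions over $\Delta$ agree.\fin

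We now turn to the construction of test skew fields.

\head{Lemma 2.1.2.---} {\it Let $E$ be a finite-dimensional simple $F$-algebra with center $Z$. Let $W$ be a representation over $F$ of the algebraic $F$-group $\GL_1(E)$, on which each $\lambda\in F^*$ acts by $\lambda^w$. For every prime $p\nmid w$,
$$v_p(\dim W)\geq v_p\big([Z:F]\cdot\deg E\cdot\ind E\big).$$}
\head{Proof:} Suppose first that $Z=F$, and let $e=\deg E$. Consider $S=F(u_1,\dots,u_e)(t,\tau)$, where $\tau$ permutes the $u_i$ cyclically. It has degree $e$ over its center $F'$. For every central division $F$-algebra $B$ of finite dimension, $B\otimes_FS=B(u_1,\dots,u_e)(t,\tau)$ is a skew field. So the class $\beta=[S]-[E]\in\Br(F')$ has index $\deg E\cdot\ind E$. Now $S$ is the twist of $E\otimes_FF'$ by a $\mathrm{PGL}_1(E)$-torsor whose coboundary is $\beta$. Its image under $\mathrm{PGL}_1(E)\to\mathrm{PGL}(W)$ defines an algebra of degree $\dim W$ and class $w\beta$. As $\beta$ and $w\beta$ have indices with the same $p$-part, the inequality follows.

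In general, let $I$ be the set of $F$-embeddings of $Z$ in $\overline F$. The center of $\GL_1(E)$ is a torus with character group $\Z^I$, so $W\otimes\overline F=\bigoplus_aW_a$, where $a=(a_i)_{i\in I}$ satisfies $\sum_ia_i=w$. Let $F_a$ be the field of definition of $a$. The Galois orbit of $a$ contributes $[F_a:F]\dim W_a$ to $\dim W$. Since $p\nmid w$, there is $i\in I$ such that $a_i$ and the size of the $\Gal(\overline F/F_a)$-orbit of $i$ are both prime to $p$. Thus $L=F_a\cdot i(Z)$ has degree prime to $p$ over $F_a$. Over $L$, the space $W_a$ is a representation of weight $a_i$ of the direct factor $\GL_1(E\otimes_{Z,i}L)$. The first case gives
$$v_p([F_a:F]\dim W_a)\geq v_p\big([Z:F]\cdot[L:i(Z)]\cdot\deg E\cdot\ind(E\otimes_{Z,i}L)\big).$$
We conclude because $\ind E$ divides $[L:i(Z)]\cdot\ind(E\otimes_{Z,i}L)$.\fin

\head{Proposition 2.1.3.---} {\it Let $K/F$ be a finite extension. Let $B_1,B_2$ be finite-dimensional $F$-algebras, not necessarily central, such that $B_1\otimes_FK$ and $B_2\otimes_FK$ are skew fields. Then $B_1$ and $B_2$ embed, as $F$-algebras, in a division algebra $D$ of degree $N=\dim_FB_1\cdot\dim_FB_2$, such that the center of $D$ is unirational over $F$ and $D\otimes_FK$ is a skew field.}

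\head{Proof:} Let $V_i$ be a $B_i$-module of dimension $N$ over $F$, and let $E_i=\End_{B_i}(V_i)$. The product in Lemma 2.1.2 equals $N$ for both $E_1$ and $E_2$. The group $\cG=\GL_1(E_1)\times\GL_1(E_2)$ acts on the affine space $T=\mathrm{Hom}_F(V_1,V_2)^3$ by $x_j\mapsto g_2x_jg_1^{-1}$, and on $V_1$ through its first factor. Its $F$-points are Zariski dense, so invariance under $\cG$ and under $\cG(F)$ are the same thing.

Let $F'=F(T)^\cG$, which is unirational over $F$. Let $D$ be the $F'$-algebra of $\cG$-equivariant rational maps from $T$ to $\End_F(V_1)$. It contains $B_1$ as constant maps, and $B_2$ through $b\mapsto x_1^{-1}bx_1$. The natural map
$$D\otimes_{F'}F(T)\longrightarrow\End_F(V_1)\otimes_FF(T)$$
is injective, because invariant vectors that are independent over $F'$ stay independent over $F(T)$. It is surjective, because $D$ contains the two generic matrices $x_1^{-1}x_2$ and $x_1^{-1}x_3$. So $D$ is central simple of degree $N$ over $F'$.

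Consider an idempotent of $D$. Its image is a $\cG(F)$-stable subspace of $V_1\otimes F(T)$, say of dimension $d$. The intersection $M$ of this subspace with $V_1\otimes F[T]$ is a finitely generated $\cG$-stable $F[T]$-module of rank $d$. It is graded, since the scalars of the second factor of $\cG$ induce the grading. A minimal graded free resolution gives
$$d=\sum_j(-1)^j\dim_F\mathrm{Tor}_j^{F[T]}(M,F).$$
Computed with the Koszul complex, each $\mathrm{Tor}_j$ is a representation of $\cG$ on which $(\lambda,\lambda)$ acts by $\lambda$. It is therefore a sum of representations on which the scalars of the two factors have weights $w_1,w_2$ with $w_1+w_2=1$. No prime divides both weights, so Lemma 2.1.2 shows that all these dimensions are divisible by $N$. Hence $d\in\{0,N\}$, and $D$ is a skew field.

Finally, $D\otimes_FK$ embeds in the algebra built in the same way over $K$ from the $B_i\otimes_FK$. So it has no zero divisors.\fin

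Let $K/F$ be a cyclic extension of squarefree degree $n$ prime to $\ell$, with group $\langle\sigma\rangle$; we allow $n=1$. An $F$-algebra $D$ is {\it admissible} (for $K/F$) if it is a division algebra of degree prime to $\ell$, its center is unirational over $F$, and $D\otimes_FK$ is a skew field.

\head{Proposition 2.1.4.---} {\it Let $K_0/F_0$ be such an extension, with $F_0$ countable. There are admissible $F_0$-algebras $A_0=F_0\subset A_1\subset\cdots$, with centers $F_0\subset F_1\subset\cdots$ and each $F_{m+1}/F_m$ unirational, having the following property. For every $m$, every $F_m$-algebra that is admissible for $K_m=K_0\otimes_{F_0}F_m$ embeds in $A=\bigcup_jA_j$ as an $F_m$-algebra.}

\head{Proof:} Each $F_m$ has only countably many admissible algebras up to isomorphism. By a diagonal enumeration, it suffices to embed one admissible $F_m$-algebra $D$ at a step $j\geq m$. Let $F'$ be the center of $D$. The fraction field $F''$ of $F_j\otimes_{F_m}F'$ is unirational over $F_j$ and over $F'$. So $A_j\otimes_{F_j}F''$ and $D\otimes_{F'}F''$ are skew fields, and remain so over $K_0\otimes_{F_0}F''$. Proposition 2.1.3 applied to them gives $A_{j+1}$, of degree $(\deg A_j\cdot\deg D)^2$.\fin

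The next lemma produces admissible algebras that rule out unwanted covers. Put $\cC=K(t,\sigma)$. This is the cyclic algebra $(K/F,\sigma,s)$ over $F(s)$, where $s=t^n$. For a prime $p$, let $\cC_p$ be its $p$-primary component, and let $K_{(p)}/F$ be the subextension of $K/F$ of degree $\gcd(p,n)$.

\head{Lemma 2.1.5.---} {\it Let $p\neq\ell$ be a prime.

{\rm 1)} Let $M/F$ be a finite extension of degree divisible by $p$ such that $M\otimes_FK$ is a field. Then $D\otimes_FM$ has zero divisors for some admissible $D$.

{\rm 2)} Let $Y\to\mathbb{P}^1$ be a cover of curves over $F$, given by a function $s$. Suppose that there are an extension $L/F$ and a central division $L$-algebra $B$ of $p$-power degree such that $B\otimes_FK_{(p)}$ is a skew field, but $B\otimes_L(\cC_p\otimes_{F(s)}L(Y))$ is not. Then $D\otimes_F(\cC\otimes_{F(s)}F(Y))$ has zero divisors for some admissible $D$.}

\head{Proof:} 1) Proposition 2.1.3 embeds $M$ in a division algebra $D'$ with unirational center $F'$, such that $D'\otimes_FK$ is a skew field. Then $F'\otimes_FM$ is a subfield of $D'$, so $D'\otimes_FM$ has index $\deg D'/[M:F]$. Take for $D$ the $p$-primary component of $D'$.

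2) We may assume that $L$ is finitely generated, hence finite over a purely transcendental extension $F(\mathbf x)$. Apply Proposition 2.1.3 to $K_{(p)}(\mathbf x)/F(\mathbf x)$. It embeds $B$ in a division algebra $D'$ with unirational center $F'$, such that $D'\otimes_FK_{(p)}$ is a skew field. The $p$-primary component $D$ of $D'$ is admissible, since $[K:K_{(p)}]$ is prime to $p$.

The algebra $B\otimes_L(\cC_p\otimes L(Y))=B\otimes_{F(\mathbf x)}(\cC_p\otimes F(\mathbf x)(Y))$ has $p$-power degree and is not a skew field, so it is a ring of $p\times p$ matrices. It embeds unitally in $D'\otimes_{F'}(\cC_p\otimes F'(Y))$, which is then also a ring of $p\times p$ matrices. Hence the $p$-primary component $D\otimes_{F'}(\cC_p\otimes F'(Y))$ of the latter has zero divisors. It is a central localization of $D\otimes_F(\cC_p\otimes F(Y))$, which has zero divisors too.\fin

We can now give the

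\head{Proof of (i) $\Rightarrow$ (ii) in Theorem A:} Let $G$ be a finite group.

\head{Step 1: the group.} Write $G=\Phi/R$ with $\Phi$ free of finite rank, and let $G_1=\Phi/[R,R]R^2$. An element of $G_1$ whose image $g\in G$ has even order has order divisible by $4$. Indeed, we may assume that $g$ has order $2$. The preimage of $\langle g\rangle$ in $\Phi$ is free, so its map onto $\langle g\rangle$ lifts to $\Z/4\Z$, and the lift kills $[R,R]R^2$.

The regular wreath product $G_2=(\Z/3\Z)\wr G_1$ has no nontrivial normal $2$-subgroup. So it acts faithfully and transitively on the $r$ cosets of a Sylow $2$-subgroup, and $r$ is odd. Choose a prime $\ell\geq5$ not dividing $|G_2|$, and put $\Gamma=\mathrm{Alt}(\ell)^r\rtimes G_2$. Every nontrivial normal subgroup of $\Gamma$ contains $\mathrm{Alt}(\ell)^r$. Thus $\Gamma$ is $\ell$-odd and has no nontrivial $\ell$-group as a quotient. It maps onto $G_1$ and $G$, with kernels of even order.

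\head{Step 2: the skew field.} Let $n$ be the product of the primes dividing $|G|$. Let $\sigma$ permute the variables of $K_0=k(u_1,\dots,u_n)$ cyclically, and let $F_0$ be its fixed field. Take $A$ from Proposition 2.1.4, with center $F=\bigcup_mF_m$, and put $K=K_0\otimes_{F_0}F$. Then $H=A\otimes_FK$ is a skew field on which $\sigma$ acts with order $n$, and
$$\Delta=H(t,\sigma)=A\otimes_FK(t,\sigma).$$
This is an increasing union of central division $F(s)$-algebras of degree prime to $\ell$. By (i), $\Gamma$ is a Galois group over $\Delta$. By Lemma 2.1.1, there is a Galois extension $Z/F(s)$ with group $\Gamma$ such that $\Delta\otimes_{F(s)}Z$ is a skew field.

For $m$ large, $Z$ comes from a Galois extension $Z'/F_m(s)$ with group $\Gamma$. The ring $A\otimes_{F_m}(K_m(t,\sigma)\otimes_{F_m(s)}Z')$ embeds in $\Delta\otimes_{F(s)}Z$. Consequently,
\begin{equation}\label{dom}
D\otimes_{F_m}\big(K_m(t,\sigma)\otimes_{F_m(s)}Z'\big)\ \text{is a domain for every admissible $F_m$-algebra $D$.}
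\end{equation}
Let $M$ be the constant field of $Z'$. By \eqref{dom}, $M\otimes_{F_m}K_m$ is a field, and Lemma 2.1.5.1 shows that $[M:F_m]$ is a power of $\ell$. As $\Gal(M/F_m)$ is a quotient of $\Gamma$, we get $M=F_m$. So $Z'$ is the function field of a curve $X$ over $F_m$. Let $Y_1$ and $Y$ be the quotients of $X$ that are Galois over $\mathbb{P}^1$ with groups $G_1$ and $G$.

\head{Step 3: the local degrees.} Suppose that a prime $p$ divides the local degrees of $Y$ at both $0$ and $\infty$. Then $p\mid n$. Let $K_{(p)}$ be the subextension of $K_m/F_m$ of degree $p$. For $c\in\{0,\infty\}$, let $e_c$ be the ramification index of $Y_1$ above $c$, and let $M_c$ be the residue field, which is Galois over $F_m$. The integer $e_c[M_c:F_m]$ is divisible by $p$, and by $4$ if $p=2$, by the choice of $G_1$. Let $S$ be the set of those $c$ with $p\nmid e_c$.

Let $P$ be a Sylow $p$-subgroup of $\Gal(K_{(p)}M_0M_\infty/F_m)$. The subgroup of $P$ fixing $K_{(p)}$ has index $p$. For $c\in S$, the subgroup fixing $M_c$ has index at least $p$, and at least $4$ if $p=2$. The reciprocals of these indices add up to at most $1$, and the subgroups share the identity, so they do not cover $P$. Choose $\gamma\in P$ outside all of them, and let $F'$ be its fixed field. Then $F'K_{(p)}$ has degree $p$ over $F'$. Since $\langle\gamma\rangle$ has only one subgroup of index $p$, we have $F'K_{(p)}\subset F'M_c$ for $c\in S$.

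Consider the class $\alpha$ of the cyclic algebra $(K_{(p)}/F_m,\sigma,s)$ in $\Br(F'(Y_1))$. Its residue at a closed point $y$ is the character of $F'(y)K_{(p)}/F'(y)$ multiplied by the order of $s$ at $y$. This order is divisible by $p$ unless $y$ lies above $S$, and in that case the character is trivial. So $\alpha$ lies in the Brauer group of the complete curve $Y_{1,F'}$.

Let $L$ be a regular extension of $F'$ which is pseudo algebraically closed \cite[Proposition 13.4.6]{FJ08}. Then $\Br(L)=0$ \cite[Theorem 11.6.4]{FJ08}, and $H^1(L,\Pic(Y_{1,\overline L}))=0$ because torsors under the Jacobian have points. By Tsen's theorem and the Hochschild--Serre sequence, $\Br(Y_{1,L})=0$. So $L(Y_1)$ splits $\alpha$, and hence splits $\cC_p$. Moreover, $L\otimes_{F_m}K_{(p)}$ is a field. Lemma 2.1.5.2 with $B=L$ now contradicts \eqref{dom}. Thus the decomposition groups $G_0$ and $G_\infty$ of $Y$ have coprime orders.

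\head{Step 4: specialization.} The field $F_m$ embeds in some $k(x_1,\dots,x_d)$. Over this field, $Y$ is a geometrically connected $G$-cover, and $Y/G_c$ has an unramified rational point above $c$ for $c=0,\infty$. By the Bertini--Noether theorem, these properties persist when $(x_1,\dots,x_d)$ is specialized to a point of $k^d$ outside a proper closed subset. The specialized cover has decomposition groups contained in $G_0$ and $G_\infty$.\fin

\subsection{Theorem B}

No embedding in a field of series is available here, and we use a growth estimate instead.

\head{Proposition 2.2.1.---} {\it Let $k$ be any field, and let $L/k(t)$ be a finite separable extension having a divisor of degree $1$ over $k$. Then $R=H(t)\otimes_{k(t)}L$ is a skew field for every skew field $H$ over $k$.}

\head{Proof:} Let $q=[L:k(t)]$, let $x\in R$ be nonzero, and let $d=\dim_{H(t)}Rx$. It suffices to show that $q$ divides $d$. Let $\cO$ be the integral closure of $k[t]$ in $L$. The module $M=(H\otimes_k\cO)x$ is finitely generated and torsion-free over $H[t]$, hence free of rank $d$. It is also flat over $\cO$. For a maximal ideal $\fp$ of $\cO$, put $r(\fp)=\dim_HM/\fp M$. Flatness gives $\dim_HM/\mathfrak aM=\sum_\fp v_\fp(\mathfrak a)\,r(\fp)$ for every nonzero ideal $\mathfrak a$.

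Fix a basis of $\cO$ over $k[t]$, and let $\cO_j$ consist of the elements whose coordinates have degree at most $j$. Writing the basis vectors times $x$ in an $H[t]$-basis of $M$, we see that $\dim_HH\cO_jx\leq dj+O(1)$. By Riemann--Roch, $\cO_j$ maps onto $\cO/\fp^N$ for some $j=N\deg\fp/q+O(1)$. Then $H\cO_jx$ maps onto $M/\fp^NM$. Letting $N$ tend to infinity, we get
$$r(\fp)\leq d\deg\fp/q.$$
For nonzero $f\in k[t]$, however,
$$\sum_\fp v_\fp(f)\,r(\fp)=\dim_HM/fM=d\deg f=\sum_\fp v_\fp(f)\,d\deg\fp/q.$$
So all the inequalities are equalities, and $q$ divides $d\deg\fp$ for every $\fp$. A divisor of degree $1$ can be moved away from the poles of $t$, so $q$ divides $d$.\fin

For the converse we need Brauer classes split by a curve. The {\it index} of a curve is the greatest common divisor of the degrees of its closed points. We use the obstruction attached to the generic point of the Jacobian; see \cite{Wit08,CK12} for this circle of ideas. The difficulty at $p=2$ comes from the classes studied in \cite{PS99}.

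\head{Lemma 2.2.2.---} {\it Let $\pi:X\to Y$ be a cover of even degree between curves over a countable field $F$ of characteristic $0$, and let $p$ be a prime dividing the index of $Y$. Then there is an extension $L/F$ such that the kernel of $\Br(L)\to\Br(L(X))$ has an element of order $p$.}

\head{Proof:} The prime $p$ divides the index of $X$. If $p=2$, then $\chi(\cO_X)=\deg\det\pi_*\cO_X+\deg\pi\cdot\chi(\cO_Y)$ is even, so the genus $g$ of $X$ is odd.

Suppose that none of the kernels has $p$-torsion. The obstruction to representing an $L$-rational divisor class by a divisor over $L$ lies in this kernel. So every such class has a multiple, prime to $p$, that comes from a divisor. We reach a contradiction by finding a Galois-invariant class in $\Pic(X_{\overline F})$ of degree prime to $p$.

Let $J$ be the Jacobian of $X$. Applying the previous remark to the generic point of $J$, we get an integer $m\geq1$ prime to $p$ and a line bundle $\cM$ on $X\times J$, defined over $F$, whose restriction to each $X\times\{a\}$ has class $ma$. For $y,z\in X(\overline F)$, let $\cM_y$ be its restriction to $\{y\}\times J$, and let $j_z:x\mapsto[x-z]$ be the Abel--Jacobi map. By the seesaw principle on $X\times X$, the class
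$$\Phi(z)=j_z^*\cM_y-m[y]$$
does not depend on $y$. So $\Phi$ is Galois-equivariant.

We recall some facts from \cite[\S\S5.2, 11.2, 11.3]{BL04}. The N\'eron--Severi group of $J_{\overline F}$ is identified with the group of Rosati-symmetric endomorphisms. The theta class $\theta$ corresponds to $1$, and $\psi^*\theta$ corresponds to $\psi^2$ for symmetric $\psi$. A line bundle $\mathcal N$ corresponding to $\psi$ satisfies
$$j_z^*\mathcal N-j_{z'}^*\mathcal N=\psi[z-z'],\qquad \deg j_z^*\mathcal N=\tau(\psi):=\tfrac12\operatorname{Tr}\psi.$$
The characteristic polynomial of $\psi$ is the square of a monic integer polynomial, so $\tau(\psi^2)\equiv\tau(\psi)\pmod 2$.

Let $\varphi$ correspond to $\cM_y$. Pulling $\cM$ back by $-1$ on $J$ changes $m$ into $-m$ and preserves $\varphi$. The resulting map $\Phi'$ therefore differs from $\Phi$ by a constant, which is an invariant class of degree $2m$. This settles the case of odd $p$.

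Let $p=2$, so that $m$ and $g$ are odd. Put $e=\deg\Phi(z)=\tau(\varphi)-m$ and $\Psi(z)=\Phi(z)-e[z]$. Then $\Psi:X\to J$ is defined over $F$, and is a translate of $\psi\circ j_{z_0}$, where $\psi=\varphi-e$ and $z_0\in X(\overline F)$. The integer $\tau(\psi)=\tau(\varphi)-eg$ is odd. For a class $c$ of degree $g-1$, let $\Theta_c=\{a\in J\mid a+c\text{ is effective}\}$. As $g-1$ is even, there is an invariant class of degree $m(g-1)$; write it as $c_1+\dots+c_m$ with each $c_i$ of degree $g-1$. By the theorem of the square, the class of $\sum_i\Theta_{c_i}$ depends only on $\sum_ic_i$, so it is invariant. Its pullback by $\Psi$ is an invariant class of odd degree $m\,\tau(\psi^2)$.\fin

\head{Proof of Theorem B:} Proposition 2.2.1 gives (ii) $\Rightarrow$ (i). Assume (i), and let $G$ be a finite group.

Suppose that $k$ has characteristic $0$. Run Steps 1 and 2 of the proof of Theorem A with $n=1$ and $K_0=F_0=k$, so that $\Delta=A(t)$. We obtain covers $X\to Y\to\mathbb{P}^1$ over some $F_m$, satisfying \eqref{dom}, where $X\to Y$ has even degree and $Y\to\mathbb{P}^1$ has group $G$. A prime dividing the index of $Y$ divides $|G|$, so it differs from $\ell$. Lemmas 2.2.2 and 2.1.5.2 would then contradict \eqref{dom}. So $Y$ has a divisor of degree $1$, and we specialize the cover and this divisor as in Step 4.

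Suppose that $k$ is finite. Take $H=k$, and realize $G^N$ over $k(t)$, with $N$ larger than the number of primes dividing $|G|$. This gives $N$ linearly disjoint extensions with group $G$. Since $k$ has only one extension of each prime degree, one of them is regular. So (i) implies $\mathrm{RIGP}_k$. By F.~K.~Schmidt's theorem, every curve over $k$ has a divisor of degree $1$, so $\mathrm{RIGP}_k$ implies (ii).\fin

\head{Examples of application.---} a) A group with a regular realization over $\mathbb{F}_q$ is a Galois group over $H(t)$ for every skew field $H$ over $\mathbb{F}_q$. No rational point on the cover is needed.

b) For a prime $\ell\geq5$, the group $\mathrm{PSL}_2(\mathbb{F}_\ell)$ is simple and $\ell$-odd, so it can serve as $\Gamma$ in Step 2. If it is a Galois group over the single skew field $A(t)$ attached to $\ell$ and $k=\Q$, then it has a regular realization over $\Q$. These groups are all Galois groups over $\Q$ \cite{Zyw15}, but to our knowledge regular realizations are not known for all $\ell$.

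\subsection{Theorem C}

The implication (ii) $\Rightarrow$ (i) is due to Deschamps \cite{Des21}, who shows that $H(t,\sigma,\delta)\otimes_{k(t^n)}L$ is a skew field for every finite extension $L\subset k((t^{-n}))$ of $k(t^n)$. For the converse we use Kummer base changes whose finite branch point keeps moving.

\head{Lemma 2.3.1.---} {\it Let $s:Y\to\mathbb{P}^1$ be a Galois cover of curves of degree $n$ over a field $F$ of characteristic $0$, and let $p$ be a prime dividing its local degree at $\infty$. Let $a,c$ be indeterminates. Then $p$ divides the index of the curve $Y'$ over $F(a,c)$ obtained by the base change $s=cz^n+a$.}

\head{Proof:} The curve $Y'$ is geometrically connected, since $a$ is not a branch point of $Y$. If $p$ does not divide its index, it has a closed point of degree prime to $p$ at which $z\neq0,\infty$. The $c$-adic valuation of $F(a,c)$ has an extension $v$ to the residue field of this point, with ramification index and residue degree prime to $p$. Normalize $v$ to have value group $\Z$. Then $v(s-a)=v(c)+nv(z)$ is prime to $p$.

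If $v(s-a)>0$, the point reduces to a point of $Y$ above $a$, which has degree $n$ over $F(a)$. This is impossible, as $p\mid n$. If $v(s-a)<0$, the point reduces to a point $y$ above $\infty$. The ramification index of $y$ divides $v(s)=v(s-a)$, and the degree of $y$ divides the residue degree of $v$. Both are prime to $p$, contrary to the hypothesis.\fin

\head{Proof of (i) $\Rightarrow$ (ii) in Theorem C:} Let $G$ be a finite group, let $\Gamma$ and $\ell$ be as in Step 1 of \S2.1, let $n=|G|$, and let $\zeta\in k$ be a primitive $n$-th root of unity. Admissibility will refer to trivial extensions $K=F$. We modify the construction of Proposition 2.1.4, starting from $F_0=k$. Along with $A_j$ we carry a central indeterminate $z_j$ such that $s=c_jz_j^n+a_j$, with $c_j\in F_j^*$ and $a_j\in F_j$. At the start, $z_0=t$ and $s=t^n$. Each step has two parts.

First, let $a,c$ be new indeterminates, and let $A_j'$ be the tensor product of $A_j$ with the symbol algebra over $F_j(a,c)$ defined by
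$$u^n=c/c_j,\qquad b^n=(a-a_j)/c_j,\qquad ub=\zeta bu.$$
It is the skew field of fractions of the quantum plane in $u,b$ over $A_j$. Since $(uz+b)^n=u^nz^n+b^n$, the rule $z_j\mapsto uz_{j+1}+b$ embeds $A_j[z_j]$ in $A_j'[z_{j+1}]$ and sends $s$ to $cz_{j+1}^n+a$.

Second, as in Proposition 2.1.4, embed $A_j'$ and one admissible algebra $D$ in an algebra $A_{j+1}$. At even steps, $D$ runs through all the admissible algebras over all the $F_m$. At odd steps, we run through all the geometrically connected $\Gamma$-covers $X$ of the $s$-line over all the $F_m$. Let $Y$ be the quotient of $X$ with group $G$, and let $X'\to Y'$ be obtained by the base change $s=cz_{j+1}^n+a$. If the local degree of $Y$ at $\infty$ over $F_j$ is not $1$, then Lemmas 2.3.1, 2.2.2 and 2.1.5.2 give an admissible $F_j(a,c)$-algebra $D$ whose tensor product with the function field of $X'$ has zero divisors. We use this $D$, so that
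\begin{equation}\label{bad}
A_{j+1}(z_{j+1})\otimes_{F_j(s)}F_j(X)\ \text{has zero divisors.}
\end{equation}
Otherwise, or if there is no cover to treat, we take $D=F_j$.

Put $H=\bigcup_jA_j$, $F=\bigcup_jF_j$ and $\Delta=\bigcup_jA_j(z_j)$. In each ring $A_j[z_j]$, the element $t$ has degree $1$. So $\bigcup_jA_j[z_j]$ is an Ore extension $H[t,\sigma,\delta]$, where $\sigma$ is given on $A_j$ by conjugation by the leading coefficient of $t$. The maps $\sigma$ and $\delta$ are $k$-linear, $t^n=s$ is central, and $\Delta=H(t,\sigma,\delta)$.

The center of $\Delta$ is $F(s)$. Indeed, it meets $A_j(z_j)$ in a field between $F_j(s)$ and $F_j(z_j)$. This field is $F_j(z_j^d)$ for some $d\mid n$, and the constant term $b^d$ of $(uz_{j+1}+b)^d$ is central only if $d=n$. Moreover, $\Delta$ is the union of the skew fields $A_j(z_j)\otimes_{F_j(s)}F(s)$, whose dimensions $n(\deg A_j)^2$ are prime to $\ell$.

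By (i) and Lemma 2.1.1, there is a Galois extension $Z/F(s)$ with group $\Gamma$ such that $\Delta\otimes_{F(s)}Z$ is a skew field. As in Step 2 of \S2.1, the even steps force $Z=F(X)$ for a geometrically connected $\Gamma$-cover $X$ over some $F_m$. This cover was treated at some odd step $j$, and \eqref{bad} cannot hold for it. So its quotient $Y$ has an unramified $F_j$-rational point above $\infty$. Specializing as in Step 4 and replacing $s$ by $1/s$, we obtain a Galois extension of $k(s)$ with group $G$ that embeds in $k((s))$.\fin

\end{document}
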